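# Optimal Stationary Entanglement of an N-qubit Spin Chain in Markovian Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a spectral-tail method for bounding what a Hamiltonian can achieve against local noise, and apply it to the concurrence $C$ of two qubits in a chain of $N$ qubits. Every qubit is damped at the same rate by its own reservoir, of mean occupation $n$. We first solve a static nearest-neighbour XYZ chain in the strong-coupling limit. It gives $C=1-1/(N-1)$ at zero temperature, and long chains stay entangled up to $n=1/\sqrt2$. We then optimize over all Hamiltonians. At every finite temperature the smallest deficit is $1-C=\exp[-(1+o(1))\sqrt{sN\ln N}]$, where $s$ is $\ln2$ minus the thermal entropy of one qubit. A static Hamiltonian attains this law, and no time-dependent Hamiltonian improves on it.

## 1. Introduction

Entanglement is useful for quantum information only as long as it survives contact with the environment. Independent Markovian reservoirs destroy the entanglement of uncoupled qubits, but an interaction can preserve part of it forever.

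Spin chains are a natural setting for this effect [1–3]. Ren and Fan [1] solved the two-qubit XYZ chain with a thermal reservoir on each qubit. Its stationary concurrence is at most $(\sqrt5-1)/4\approx0.309$ and vanishes for $n\ge(\sqrt2-1)/2$. They suggested that a suitable many-body Hamiltonian might hold a maximally entangled steady state.

Two qubits do not suffice. For local decay, Sauer, Gneiting and Buchleitner [4] found numerically that the best static or periodic two-qubit Hamiltonian gives $C=1/2$. Žnidarič [5] obtained the maximal singlet fraction $(3+\sqrt5)/8$ for two qubits with an arbitrary one-qubit dissipator.

Higher values are known when the noise is changed. One can add a strongly damped auxiliary mode [6], or leave a target qubit undamped and use occupation-dependent jump operators [7]. Algorithmic cooling [8,9] and the quantum refrigerator [10] purify a subsystem by moving its entropy into other qubits, an idea that we also use. However, these works do not determine the best stationary entanglement when all qubits suffer the same continuous noise and only the Hamiltonian is free.

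The aim of this paper is to determine that optimum for large $N$, with the reservoirs of Ref. [1]. We first present the method and the model. We then solve an XYZ chain that exceeds the two-qubit values above with four qubits. Finally we find the optimal asymptotic law, including its constant. It shows that the proposal of Ref. [1] fails for every finite $N$ and succeeds as $N\to\infty$ at every finite temperature.

## 2. Moment Method Versus Spectral-Tail Method

Consider a finite-dimensional master equation with piecewise continuous $H(t)$,

$$\dot\rho=-i[H(t),\rho]+\mathscr D\rho,\qquad \mathscr D\rho=\sum_L\Big(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Big).\tag{1}$$

The moment method [4] starts from the fact that $H$ cannot move the eigenvalues of $\rho$. A stationary state therefore obeys $\mathrm{Tr}(\rho^k\mathscr D\rho)=0$ for all $k$. For $N$ qubits these are exponentially many polynomial conditions. We keep the same starting point but use a different function of the spectrum.

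Write $\rho=\sum_jp_j|j\rangle\langle j|$ and $W_{jk}=\sum_L|\langle k|L|j\rangle|^2$. For continuous $f$ with primitive $\phi$,

$$\frac{d}{dt}\mathrm{Tr}\,\phi(\rho)=\sum_{j,k}W_{jk}\,p_j\,[f(p_k)-f(p_j)].\tag{2}$$

Define the spectral tail

$$M(u)=\sum_j\min(p_j,e^{-u}).\tag{3}$$

Fix $v\ge u$ and $w>0$, and choose $f(p)=\min\{w,\max(0,-\ln p-v)\}$.

Consider first the negative terms of Eq. (2), and put $\mu_k=\min(p_k,e^{-v})$. If $f(p_j)>f(p_k)$, then

$$p_j[f(p_j)-f(p_k)]\le p_j\ln(\mu_k/p_j)\le\mu_k/e .$$

Since $\sum_jW_{jk}\le\kappa\equiv\|\sum_LLL^\dagger\|$, these terms sum to at least $-\kappa M(v)/e$.

Among the positive terms, keep only those with $p_j\ge e^{-v}$ and $p_k<e^{-v-w}$, for which $f(p_k)-f(p_j)=w$. Let $P$ project on the eigenvalues $p_k\ge e^{-v-w}$, and let

$$\nu=\sum_{p_j\ge e^{-v}}\min(p_j,e^{-u})\,|j\rangle\langle j| .$$

With $\|\cdot\|_2$ the Hilbert–Schmidt norm, we obtain

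$$\frac{d}{dt}\mathrm{Tr}\,\phi(\rho)\ge w\sum_L\|(1-P)L\sqrt\nu\|_2^2-\frac\kappa eM(v).\tag{4}$$

The definitions also give

$$\nu\le\rho,\qquad\|\nu\|\le e^{-u},\qquad \mathrm{Tr}\,\nu\ge M(u)-M(v),\qquad P\le e^{v+w}\rho.\tag{5}$$

**Eq. (4) holds for every Hamiltonian, and its left side has zero long-time average.** It will supply the upper bound on the concurrence.

To construct good Hamiltonians we use standard secular averaging. Let $H=g^3H_0+gH_1$. Let $\mathcal P$ delete all matrix elements between different eigenspaces of $H_0$, and put $H_{\rm r}=\mathcal PH_1$. Stationary states $\rho_g$ satisfy $[H_0,\rho_g]=O(g^{-2})$, so $\rho_g-\mathcal P\rho_g=O(g^{-2})$. Applying $\mathcal P$ to the stationary equation gives

$$-ig[H_{\rm r},\mathcal P\rho_g]+\mathcal P\mathscr D\rho_g=O(g^{-1}).$$

Dividing by $g$ shows that **every limit point $\rho$ of $\rho_g$ as $g\to\infty$ commutes with both $H_0$ and $H_{\rm r}$.** Taking the trace against an operator $Y$ that commutes with both gives

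$$\mathrm{Tr}(\rho\,\mathscr D^*Y)=0,\tag{6}$$

where $\mathscr D^*$ is the adjoint of $\mathscr D$.

## 3. The Model and Master Equation

Each of the $N$ qubits has the reservoir of Ref. [1], with emission rate $2\gamma(n+1)$ and absorption rate $2\gamma n$. As in Refs. [1,4,5], the dissipator is held fixed while $H$ is varied. In units where $2\gamma(2n+1)=1$, the jump operators are

$$\sqrt{1-q}\,\sigma_i^-,\qquad\sqrt q\,\sigma_i^+,\qquad q=\frac n{2n+1}<\frac12,\tag{7}$$

with $\sigma^-=|0\rangle\langle1|$. Thus $\kappa\le N$. We write $\hat n_i=\sigma_i^+\sigma_i^-$ and

$$h(q)=-q\ln q-(1-q)\ln(1-q),\qquad s=\ln2-h(q)>0.\tag{8}$$

For static $H$ the stationary state is unique. Indeed, its support is invariant under all $\sigma_i^-$ and so contains $|0\cdots0\rangle$. If there were two stationary states, the positive and negative parts of their difference would be stationary with orthogonal supports, which is impossible. A unique stationary state attracts all initial states [11].

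Let $C$ be the concurrence [12] of qubits 1 and 2, and let $F$ be their largest overlap with a maximally entangled state. Every two-qubit state obeys [13]

$$2F-1\le C\le F.\tag{9}$$

## 4. Stationary Entanglement for an XYZ Chain

Let $N\ge3$, $K=N-1$ and $X=\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+$. For any anisotropy $0<|\Delta|<1$, take $H=g^3H_0+gH_1$ with

$$\begin{aligned}
H_0&=1+\tfrac12(\hat n_1+\hat n_2)-\tfrac32X+\sum_{i\ge3}\hat n_i,\\
H_1&=\frac{\sqrt2\,t_1}{\Delta}\big(\sigma_2^+\sigma_3^-+\Delta\,\sigma_2^+\sigma_3^+\big)+\sum_{k=2}^{N-2}t_k\,\sigma_{k+1}^+\sigma_{k+2}^-+{\rm h.c.},\\
t_k&=\frac k2\sqrt{\frac{K^2-k^2}{4k^2-1}} .
\end{aligned}\tag{10}$$

This is a static chain with fields along $z$. Every bond has the form used in Ref. [1], with $J_z=0$.

We regard the pair as two virtual qubits $a$ and $b$. With $|\Psi^\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$, the states $\Psi^+,00,11,\Psi^-$ receive the labels $(n_a,n_b)=(0,0),(1,0),(0,1),(1,1)$. Then

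$$\hat n_a=1-\tfrac12(\hat n_1+\hat n_2+X),\qquad\hat n_b=\tfrac12(\hat n_1+\hat n_2-X),$$

$$\sqrt2\,\sigma_2^+=\sigma_a^-+(1-2\hat n_a)\sigma_b^+ .$$

Also $H_0=Q+2\hat n_b$, where $Q=\hat n_a+\sum_{i\ge3}\hat n_i$.

The bond $(2,3)$ contains $\sigma_a^-\sigma_3^-$, $\sigma_b^+\sigma_3^-$, $\sigma_a^-\sigma_3^+$ and $\sigma_b^+\sigma_3^+$. These change $H_0$ by $-2,1,0,3$, so only the third survives $\mathcal P$. Hence $H_{\rm r}$ is an XX chain on the $K$ sites $a,3,\dots,N$, with hoppings $t_1,\dots,t_{K-1}$.

The $t_k$ are the recurrence coefficients of the discrete Chebyshev polynomials [14]. This use of orthogonal polynomials is familiar from chain mappings of reservoirs [15]. The hopping matrix has $K$ distinct, equally spaced eigenvalues $\omega_j$, and every normalized eigenvector has first component $K^{-1/2}$. The Jordan–Wigner transformation therefore gives

$$H_{\rm r}=\sum_j\omega_jc_j^\dagger c_j,\qquad Q=\sum_jc_j^\dagger c_j,\qquad\hat n_a=\frac1K\sum_{j,k}c_j^\dagger c_k .$$

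Both the limit state and $\hat n_b$ commute with $H_{\rm r}$, so the terms with $j\ne k$ do not contribute:

$$\langle\hat n_a\rangle=\langle Q\rangle/K,\qquad\langle\hat n_a\hat n_b\rangle=\langle Q\hat n_b\rangle/K.\tag{11}$$

Next we use

$$\mathscr D^*\hat n_i=q-\hat n_i,\qquad\mathscr D^*X=-X,\qquad(\hat n_a-1+q)(\hat n_b-q)=-(\hat n_1-q)(\hat n_2-q).$$

Put $Q_0=1-q+(N-2)q$. Then $Q-Q_0$, $\hat n_b-q$ and their product are eigenoperators of $\mathscr D^*$, with eigenvalues $-1,-1,-2$. All three commute with $H_0$ and $H_{\rm r}$, so their means vanish by Eq. (6). Eq. (11) now gives

$$\langle\hat n_a\rangle=q_N\equiv q+\frac{1-2q}{N-1},\qquad\langle\hat n_b\rangle=q,\qquad\langle\hat n_a\hat n_b\rangle=q_Nq.\tag{12}$$

The limit state commutes with $H_0$, so the reduced state of the pair commutes with the nondegenerate operator $\hat n_a+2\hat n_b$. It is therefore a mixture of $\Psi^+,00,11,\Psi^-$, with respective weights

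$$(1-q_N)(1-q),\qquad q_N(1-q),\qquad(1-q_N)q,\qquad q_Nq .$$

This is an X state, and **its concurrence is**

$$\lim_{g\to\infty}C=\max\Big\{0,\;1-q-q_N-2\sqrt{q(1-q)\,q_N(1-q_N)}\Big\}.\tag{13}$$

## 5. Analysis of Concurrence

At zero temperature Eq. (13) reduces to

$$C=F=1-\frac1{N-1}.\tag{14}$$

Four qubits give $2/3$. This exceeds both the concurrence $1/2$ of Ref. [4] and the singlet fraction $0.655$ of Ref. [5], although the added qubits are exactly as noisy as the pair.

For long chains $q_N\to q$, and

$$C\to\max\Big\{0,\frac{1-2n^2}{(2n+1)^2}\Big\}.\tag{15}$$

The threshold occupation rises from $(\sqrt2-1)/2\approx0.207$ to $1/\sqrt2\approx0.707$. The table compares Eq. (13) with the closed-form maximum of Ref. [1].

| $n$ | Ref. [1] | $N=4$ | $N=11$ | $N\to\infty$ |
|---|---|---|---|---|
| 0 | 0.309 | 0.667 | 0.900 | 1 |
| 0.1 | 0.125 | 0.290 | 0.544 | 0.681 |
| 0.5 | 0 | 0 | 0.053 | 0.125 |

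The chain works by sharing each error of the pair among $N-1$ sites. A general Hamiltonian can share an error among far more many-body states. We now find how much this gains.

## 6. Asymptotic Behavior of Concurrence for $N\to\infty$

Let $\delta_N$ be the infimum of the stationary value of $1-C$ over all static $N$-qubit Hamiltonians. Let $\bar\delta_N\le\delta_N$ be the infimum of

$$\delta=\liminf_{T\to\infty}\frac1T\int_0^T[1-C(t)]\,dt$$

over all $H(t)$ and all initial states. The main result is the following.

**For every $N\ge2$ and every $n\geq 0$,**

$$\bar\delta_N\ge\frac{2^{-N}}{230\,(3N+1)}>0.\tag{16}$$

**For every fixed $n\ge0$, as $N\to\infty$, both $\delta_N$ and $\bar\delta_N$ have the form**

$$\exp\Big\{-\sqrt{sN\ln N}\,\Big[1+O\Big(\frac{\ln\ln N}{\ln N}\Big)\Big]\Big\}.\tag{17}$$

We prove the lower bounds on $\bar\delta_N$ here. The matching static Hamiltonian is constructed in Appendix B.

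At a given time, choose a maximally entangled state $\Phi$ of largest overlap. Put $\Pi=|\Phi\rangle\langle\Phi|\otimes1$ and $R=1-\Pi$. By Eq. (9), $\epsilon\equiv\mathrm{Tr}\,R\rho\le1-C$. Since qubit 1 is maximally mixed in $\Phi$,

$$\Pi\sigma_1^-\Pi=0,\qquad\Pi\sigma_1^+\sigma_1^-\Pi=\tfrac12\Pi .$$

The second identity and Eq. (5) give

$$\tfrac12(\mathrm{Tr}\,\nu-\epsilon)\le\|\sigma_1^-\Pi\sqrt\nu\|_2^2\le2\|\sigma_1^-\sqrt\nu\|_2^2+2\epsilon .$$

The first identity gives $\sigma_1^-=R\sigma_1^-\Pi+\sigma_1^-R$. Since $\|PR\|_2^2\le e^{v+w}\epsilon$,

$$\|P\sigma_1^-\sqrt\nu\|_2\le\|PR\|_2\,\|\sqrt\nu\|+\|R\sqrt\nu\|_2\le2\sqrt{\epsilon\,e^{v-u+w}} .$$

Combining the two estimates,

$$\|(1-P)\sigma_1^-\sqrt\nu\|_2^2\ge\tfrac14\big[M(u)-M(v)-21\,\epsilon\,e^{v-u+w}\big].\tag{18}$$

Take a sequence $T\to\infty$ that realizes $\delta$. By compactness we may assume that the time averages of all continuous functions of $\rho$ converge along it, and we denote the limits by a bar. In Eq. (4) keep only $L=\sqrt{1-q}\,\sigma_1^-$, insert Eq. (18), and average. Using $1-q\ge1/2$ and $8/e<3$, we find

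$$\bar M(u)\le\Big(1+\frac{3N}w\Big)\bar M(v)+21\,\delta\,e^{v-u+w}\qquad(v\ge u,\ w>0).\tag{19}$$

Thus a small deficit $\delta$ forces the spectral tail to decay slowly. The finite dimension, however, requires

$$M(u)\le2^Ne^{-u}.\tag{20}$$

Since $M(0)=1$, the choice $u=0$, $w=1$, $e^v=2^{N+1}(3N+1)$ proves Eq. (16).

For the sharp bound we iterate Eq. (19), starting from $u_0=Nh(q)$. The von Neumann entropy $S$ satisfies $\int_0^\infty M(u)\,du=S+1$. Splitting this integral at $u_0$ and $(N+1)\ln2$ gives

$$S+1\le u_0+(N+1)M(u_0)+\tfrac12 .$$

Appendix A shows that $\bar S\ge Nh(q)$ for every $H(t)$. Therefore $\bar M(u_0)\ge1/(2N+2)\ge1/(3N)$.

Define

$$\lambda=\ln\Big(2+\frac{6N}w\Big),\qquad A=\ln\frac1\delta-w-\ln(126N),\qquad u_{j+1}=u_j+A-j\lambda .$$

Suppose $A\ge0$, and let $j_*=\lfloor A/\lambda\rfloor$. For $u=u_j$ and $v=u_{j+1}$ with $j\le j_*$, the last term of Eq. (19) equals $e^{-j\lambda}/(6N)$. By induction,

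$$\bar M(u_j)\ge\frac{e^{-j\lambda}}{3N}\qquad(0\le j\le j_*+1).$$

Eq. (20) then gives $u_{j_*+1}\le N\ln2+A+\lambda+\ln3N$. On the other hand,

$$u_{j_*+1}-u_0=\sum_{j=0}^{j_*}(A-j\lambda)\ge\frac{A^2}{2\lambda}.$$

Hence $A^2\le2\lambda(Ns+A+\lambda+\ln3N)$, which means

$$\ln\frac1\delta\le w+\ln(126N)+\lambda+\sqrt{2\lambda(Ns+\ln3N)+3\lambda^2}.\tag{21}$$

This also holds trivially if $A<0$. Choosing $w=\sqrt{N/\ln N}$ gives $2\lambda=\ln N+\ln\ln N+O(1)$. Eq. (21) is then the lower bound on $\bar\delta_N$ stated in Eq. (17). Together with Appendix B and $\bar\delta_N\le\delta_N$, this completes the proof.

The static Hamiltonian $H$ of Appendix B contains many-body terms. **A nearest-neighbour XYZ chain with periodically pulsed bonds and local fields attains the same law for the time-averaged concurrence.** To see this, write $e^{-iH\tau}$, up to a phase, as a finite product of one-qubit rotations and nearest-neighbour XYZ gates. Apply them within a time $\tau^2$, and set the Hamiltonian to zero for the rest of the period $\tau$.

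The map over one period is $1+\tau\mathscr L+O(\tau^2)$, where $\mathscr L=-i[H,\cdot\,]+\mathscr D$. As $\tau\to0$, its fixed points converge to the unique stationary state of $\mathscr L$. The pulses occupy a vanishing fraction of the period, so the averaged concurrence converges too.

## 7. Conclusion

We have determined how closely a Hamiltonian can hold two qubits to a Bell state when all $N$ qubits have identical thermal reservoirs. An explicit static XYZ chain raises the zero-temperature concurrence from $(\sqrt5-1)/4$ to $1-1/(N-1)$, and more than triples the threshold occupation. Over all Hamiltonians, no threshold temperature remains as $N\to\infty$. The optimal deficit is $\exp[-(1+o(1))\sqrt{sN\ln N}]$, with or without time-dependent control.

The constructions need couplings much stronger than the damping, and Eq. (17) is an asymptotic statement. The exact optimum at small $N$, and the optimum over static nearest-neighbour chains, remain open.

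## Appendix

### A. Entropy bound

We show that, for every $H(t)$ and every initial state,

$$S(\rho_t)\ge(1-e^{-t})\,Nh(q).\tag{22}$$

The proof adapts the intertwining argument of Carlen and Maas [16] for the Fermi Ornstein–Uhlenbeck semigroup. The case $q=0$ is trivial. For $q>0$, continuity lets us assume $\rho>0$.

Let $\vartheta={\rm diag}(1-q,q)$, $\Theta=\vartheta^{\otimes N}$ and $Z_i=1-2\hat n_i$. Define

$$\partial_i\rho=[(1-q)\sigma_i^-\rho-q\rho\sigma_i^-]Z_i,$$

$$G(A,B;Y)=\int_0^\infty\mathrm{Tr}\big[Y^\dagger(A+y)^{-1}Y(B+y)^{-1}\big]dy .$$

In the eigenbasis of $\rho$, the entropy production $I(\rho)=-\mathrm{Tr}[(\mathscr D\rho)(\ln\rho-\ln\Theta)]$ is

$$\begin{aligned}I(\rho)&=\sum_{i,j,k}|\langle k|\sigma_i^-|j\rangle|^2\,[(1-q)p_j-qp_k]\ln\frac{(1-q)p_j}{qp_k}\\&=\sum_iG\big(q\rho,(1-q)Z_i\rho Z_i;\partial_i\rho\big).\end{aligned}$$

The function $G$ does not increase when the same channel acts on its three arguments. This is the monotonicity of the Bogoliubov–Kubo–Mori metric [17], applied to $A\oplus B$ with $Y$ in an off-diagonal block.

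On one qubit, $\mathscr D$ has eigenoperators $\vartheta,\sigma^-,\sigma^+,Z$, with eigenvalues $0,-\frac12,-\frac12,-1$. The map $\partial$ sends them to $0,0,\vartheta,\sigma^-$. Therefore $\partial_ie^{t\mathscr D}=e^{-t/2}e^{t\mathscr D}\partial_i$. Since $e^{t\mathscr D}$ also commutes with conjugation by $Z_i$, we get $I(e^{t\mathscr D}\rho)\le e^{-t}I(\rho)$. Integrating over $t\ge0$ gives

$$\mathrm{Tr}\,\rho(\ln\rho-\ln\Theta)\le I(\rho).$$

Finally, $\mathscr D^*\hat n_i=q-\hat n_i$ implies $\mathrm{Tr}[(\mathscr D\rho)\ln\Theta]=-\mathrm{Tr}[(\rho-\Theta)\ln\Theta]$. The Hamiltonian does not contribute to $\dot S$, so

$$\dot S=I(\rho)+\mathrm{Tr}[(\rho-\Theta)\ln\Theta]\ge Nh(q)-S .$$

This proves Eq. (22).

### B. A static Hamiltonian attaining Eq. (17)

We divide a product basis into cells, let the Hamiltonian mix each cell uniformly, and apply a Lyapunov drift argument. Throughout, $q$ is fixed and $m=N-2$ is sufficiently large.

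*Parameters.* Put $\ell=\ln m$ and $d(\xi)=\ln2-h(\xi)$, and define

$$\Lambda=\tfrac12\ell-3\ln\ell,\qquad k_0=\lceil(q+\ell^{-2})m\rceil,\qquad k_1=\lfloor m/2-\ell^2\sqrt m\rfloor,$$

$$z(k)=\sqrt{2\Lambda m\,d(k/m)},\qquad V_k=e^{-z(k)}\qquad(0\le k\le k_1).$$

With $y=1-2\xi$ we have $d=\sum_{j\ge1}y^{2j}/[2j(2j-1)]$, so $y^2/2\le d\le y^2$. The function $\sqrt d$ is a Euclidean norm of nonnegative convex functions of $y\in[0,1]$. Hence $z$ is convex and decreasing.

From $2y\le\ln[(1-\xi)/\xi]\le y/\xi$ we get $1\le|(\sqrt d)'(\xi)|\le1/\xi$. The steps $\eta_k=z(k)-z(k+1)$ are therefore nonincreasing and satisfy

$$m^{-1/2}\le\eta_k\le\ell^3m^{-1/2}\le1\qquad(k_0\le k<k_1).\tag{23}$$

We also have $2\ell^4\le m\,d(k_1/m)\le\frac92\ell^4$, which gives

$$2\Lambda\ell^{3/2}\le z(k_1)\le\ell^4.\tag{24}$$

We shall use the standard estimate

$$\frac{2^me^{-md(k/m)}}{m+1}\le\binom mk\le2^me^{-md(k/m)}.\tag{25}$$

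*Cells.* Use the Bell basis for the pair, and bit strings $x$ of weight $k=|x|$ for the other qubits. Call a basis vector *good* if the pair is in a fixed Bell state $\Phi$, and *bad* otherwise.

Let $\hat k=\min\{\max(k,k_0),k_1\}$. Let $r(k)$ be the least $r\le k_1$ with $z(r)\le z(\hat k)-\Lambda-1$, and put $r(k)=k_1$ if there is none. By Eq. (23),

$$V_{\hat k}\le V_{r(k)}\le e^{\Lambda+2}V_{\hat k}.\tag{26}$$

The cells are labelled $k_0,\dots,k_1$. A good vector goes in cell $\hat k$, and a bad vector goes in cell $r(k)$. Let $\theta_r$ be the fraction of bad vectors in cell $r$, so that $\theta_{k_0}=0$.

For $k_0<r<k_1$, each bad vector in cell $r$ has $z(k)\ge z(r)+\Lambda+1$. By Eq. (24),

$$m\,d(k/m)-m\,d(r/m)=\frac{z(k)^2-z(r)^2}{2\Lambda}\ge z(r)+\frac{z(r)}\Lambda\ge z(r)+2\ell^{3/2}.$$

Eq. (25) then gives

$$\theta_r\le3(m+1)^2e^{-2\ell^{3/2}}V_r\le V_r/m.\tag{27}$$

In cell $k_1$, Eq. (25) shows that the good vectors of weight exactly $k_1$ form a fraction of at least $2^{-N}\binom m{k_1}\ge e^{-5\ell^4}$.

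*Hamiltonian.* In each cell take the discrete Fourier transform of its basis vectors. Let $H_0$ have these Fourier vectors as eigenvectors, with all eigenvalues distinct, and put $H_1=0$.

By Section 2, any limit point $\rho$ of the stationary states is diagonal in the Fourier basis. It therefore has no matrix elements between cells, and its diagonal entries in the original basis are equal within each cell. If $\pi_r$ is the weight of cell $r$, then

$$1-F\le\sum_r\pi_r\theta_r.\tag{28}$$

*Drift.* Let $V$ be the operator equal to $V_r$ on cell $r$. Eq. (6) gives $\mathrm{Tr}(\rho\,\mathscr D^*V)=0$.

The reservoirs of qubits $3,\dots,N$ contribute a diagonal operator to $\mathscr D^*V$. It describes the steps $k\to k-1$ at rate $(1-q)k$ and $k\to k+1$ at rate $q(m-k)$. The reservoirs of the pair contribute

$$\sum_x(V_{r(k)}-V_{\hat k})\,E\otimes|x\rangle\langle x|,\qquad E=-\mathscr D^*(|\Phi\rangle\langle\Phi|).$$

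Here $\langle\Phi|E|\Phi\rangle=1$, and the compression of $E$ to the complement of $\Phi$ is negative semidefinite. Whenever the coefficient is nonzero, the remaining elements of $E$ connect different cells and have zero mean.

It follows that $0\le\sum_r\pi_rA_r$, where $A_r$ is the average over cell $r$ of the following number $a$. For a good vector,

$$a=(1-q)k\,(V_{\widehat{k-1}}-V_{\hat k})+q(m-k)(V_{\widehat{k+1}}-V_{\hat k})+V_{r(k)}-V_{\hat k}.$$

For a bad vector,

$$a=(1-q)k\,(V_{r(k-1)}-V_{r(k)})+q(m-k)(V_{r(k+1)}-V_{r(k)})\le m .$$

There are three cases.

1. Let $k_0<r<k_1$. A good vector has $k=r$. Use $\eta_{r-1}\ge\eta_r$, $e^{\pm\eta_r}\le1\pm\eta_r+\eta_r^2$, and Eqs. (23) and (26):
$$\frac a{V_r}\le-(r-qm)\eta_r+m\eta_r^2+e^{\Lambda+2}\le-\frac{\sqrt m}{\ell^2}+\ell^6+\frac{e^2\sqrt m}{\ell^3}\le-4 .$$
With Eq. (27), $A_r\le-4(1-\theta_r)V_r+m\theta_r\le-V_r$.

2. Let $r=k_1$. Every vector has $a\le0$, because $V$ is largest on this cell. Good vectors of weight $k_1$ have
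$$a\le-(1-q)k_1(1-e^{-\eta_{k_1-1}})V_{k_1}\le-V_{k_1}\le-e^{-\ell^4}.$$
Hence $A_{k_1}\le-e^{-6\ell^4}$.

3. Let $r=k_0$. All vectors are good, and $A_{k_0}\le[m(e^{\eta_{k_0}}-1)+e^{\Lambda+2}]V_{k_0}\le mV_{k_0}$.

Summing the three cases,

$$\sum_{k_0<r<k_1}\pi_rV_r+e^{-6\ell^4}\pi_{k_1}\le mV_{k_0}.$$

Eqs. (27) and (28) give $1-F\le m\,e^{6\ell^4-z(k_0)}$ for the limit state. At some finite $g$, the stationary state satisfies twice this bound. By Eq. (9),

$$\delta_N\le4m\,e^{6\ell^4-z(k_0)}.\tag{29}$$

Finally, $h(q+\xi)\le h(q)+h(\xi)$ implies $d(k_0/m)=s-O(\ell^{-2}\ln\ell)$. Since $2\Lambda=\ell-6\ln\ell$,

$$z(k_0)=\sqrt{sN\ln N}\,\Big[1-O\Big(\frac{\ln\ln N}{\ln N}\Big)\Big].$$

Eq. (29) is therefore the upper bound on $\delta_N$ stated in Eq. (17).
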